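\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\E}{\mathbf{E}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbf{Pr}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cs}{\mathrm{CS}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{An Information Intermediary Can Reach\\ the Whole Surplus Triangle in Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
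\maketitle

\begin{abstract}
A revenue-maximizing seller runs a dominant-strategy auction for one item among $n$ buyers with independent values, and an intermediary who observes the values decides what to disclose. For one buyer, Bergemann, Brooks, and Morris showed that disclosure can produce every pair of revenue and consumer surplus in a triangle cut out by three trivial constraints. Alijani, Banerjee, Munagala, and Wang showed that this fails for two buyers with two-point distributions, and turned to approximation.

We show that the failure is caused by large atoms. For any number of independent buyers with bounded atomless distributions, which need not be identical or regular, public signals come arbitrarily close to \emph{every} point of the triangle. In particular, they can make the auction nearly efficient while holding the seller to nearly Myerson's revenue. The result extends to discrete distributions with small enough atoms. It holds under both ex-post and interim individual rationality, and whichever optimal auction the seller picks.

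If the intermediary may send private messages to the buyers, then atoms are no obstacle to the optimal consumer surplus. For every finite independent prior, a polynomial-time scheme attains it exactly under ex-post individual rationality, and up to any $\varepsilon>0$ under interim individual rationality. Our main tool is to secret-share each buyer's market segment among the other buyers. This lets the intermediary prescribe each buyer's virtual value as a function of the entire value profile.
\end{abstract}

\section{Introduction}

A seller offers one item to $n$ buyers whose values are drawn independently from a known prior $\D=\D_1\times\cdots\times\D_n$. Giving the item to a highest-valued buyer creates welfare $\W^*=\E[\max_i V_i]$. The revenue-optimal auction of \citet{myerson}, whose revenue we denote by $\R(\D)$, usually creates less. It sometimes withholds the item, and with non-identical buyers it sometimes sells to the wrong one.

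\paragraph{Information Intermediary.}
Suppose that a third party, such as an advertising platform, observes the values and commits to a rule for disclosing information about them. The seller then runs the auction that is best for her under the resulting beliefs. She can always ignore the disclosure, and the buyers can always stay out. So the consumer surplus $C$ and the revenue $R$ lie in the triangle
\[
\Delta(\D)=\{(C,R):\ C\ge 0,\quad R\ge \R(\D),\quad C+R\le \W^*\}.
\]
With $\opt=\W^*-\R(\D)$, its vertices are
\[
A=(0,\W^*),\qquad O=(\opt,\R(\D)),\qquad L=(0,\R(\D)).
\]
Full revelation gives $A$. The point $O$ is the best that the buyers can hope for: the auction is efficient, and the seller gains nothing from the information.

For $n=1$, \citet{bbm} proved that the whole triangle is achievable. \citet{abmw} introduced the problem for $n\ge2$. They gave instances with two buyers and two values each in which no public signal yields more than about $\opt/2$. On the positive side, they obtained an $O(1)$-approximation to $\opt$ for i.i.d.\ regular buyers. For general independent buyers with $\K$ possible values they obtained an $O(\min(n\log n,\K^2))$-approximation. They also asked what happens if different agents can be sent different signals. These results leave the basic question open:
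\begin{quote}
\it Does competition among buyers really limit what an intermediary can do, or does the one-buyer theorem survive in auctions?
\end{quote}
We show that it survives. In the model of \citep{abmw}, the closure of the achievable set is the entire triangle whenever the values are bounded and continuously distributed. With private messages, $O$ can be approached for every finite independent prior.

\subsection{Our Results}

As in \citep{abmw}, the seller is restricted to ex-post incentive compatible (IC) auctions. That paper imposes \emph{interim} individual rationality (IR), which allows the side bets of \citet{cm}. We treat both interim IR and the more demanding \emph{ex-post} IR. Throughout, $n\ge2$. Values are scaled to lie in $[0,1]$, except in one numerical instance.

We begin by showing that some hypothesis is needed under either notion of IR. The lower bounds of \citep{abmw} show this for interim IR, but they cover ex-post IR only when all posteriors are product distributions.

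\begin{theorem}[Proved in Section~\ref{sec:lower}]\label{thm:lower}
There is an instance with two buyers and $\opt=5/4$ in which every public scheme has consumer surplus at most $\opt-1/56$ against an ex-post IR seller.
\end{theorem}

These obstacles vanish once the intermediary can talk to the buyers separately.

\begin{theorem}[Proved in Section~\ref{sec:private}]\label{thm:private}
Let $\D_1,\dots,\D_n$ be arbitrary distributions with at most $\K$ values each.
\begin{enumerate}
\item There is a private scheme under which some optimal ex-post IR auction always sells to a highest-valued buyer and earns exactly $\R(\D)$. Its consumer surplus is therefore $\opt$. The scheme sends $O(n\log \K)$ bits to each buyer and runs in time polynomial in $n$ and $\K$.
\item For every $\varepsilon>0$, there is a private scheme under which \emph{every} optimal auction, for either notion of IR, has consumer surplus at least $\opt-\varepsilon$.
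\end{enumerate}
\end{theorem}

Mixing with full revelation gives the rest of the Pareto frontier $AO$. Our main result uses public signals only, and covers the entire triangle.

\begin{theorem}[Proved in Section~\ref{sec:public}]\label{thm:main}
For every $n\ge2$ and $\varepsilon\in(0,1)$ there is an $\alpha=(\varepsilon/n)^{O(n)}>0$ with the following property. Let $\D_1,\dots,\D_n$ be distributions on $[0,1]$ with no atom of mass greater than $\alpha$, and let $(C,R)\in\Delta(\D)$. Then there is a public scheme whose consumer surplus is within $\varepsilon$ of $C$ and whose revenue is within $\varepsilon$ of $R$. This holds for either notion of IR, and whichever optimal auctions the seller chooses.
\end{theorem}

For atomless priors the theorem applies to every $\varepsilon$. It thus determines the achievable set up to closure, and shows that the supremum of consumer surplus is exactly $\opt$. In particular, the factor-$2$ gap of \citep{abmw} disappears if an arbitrarily small amount of independent continuous noise is added to each value. All posteriors in our scheme have finite support. The signal can be generated with $\mathrm{poly}(n,1/\varepsilon)$ arithmetic operations, given access to the distribution functions and their inverses.

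\subsection{Intuition and Techniques}

Myerson's auction earns $\E[\mu]$, where $\mu=\max(0,\max_j\varphi_j(V_j))$ is the largest virtual value, truncated at zero. Suppose that we could change the virtual value of each buyer $i$ to
\begin{equation}\label{eq:idea}
\kappa_i=\min(V_i,\mu).
\end{equation}
No buyer would exceed $\mu$, and a highest-valued buyer would attain it. An efficient auction would then be optimal, and would earn exactly Myerson's revenue.

For one buyer, with the others' values held fixed, a segmentation in the style of \citep{bbm} produces the virtual values \eqref{eq:idea}. The difficulty is that this segmentation depends on the others' values. Announcing the segment of buyer $i$ therefore leaks information about buyer $j$, and ruins the segmentation of $j$.

We remove this interference by secret sharing. In an ex-post IC auction, the prices offered to buyer $i$ depend only on the \emph{other} buyers' reports. We split the name of $i$'s segment into $n-1$ random shares and hand them to the other buyers. Their reports then reveal $i$'s segment. They reveal nothing about anyone else's segment, because $i$ holds a missing share of each. The seller sees every share in the end, but incentive compatibility forbids her to use $i$'s report in setting $i$'s price.

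Three more ingredients lead to Theorem~\ref{thm:main}. First, a rare lowest type with uninformative beliefs makes side bets useless. Second, the low-order digits of a buyer's value serve as a one-time pad, so her shares can be broadcast in encrypted form. Third, for the vertex $L$ we prescribe \emph{random} virtual values, and use monotonicity to show that the seller cannot exploit the randomness.

\subsection{Related Work}

The problem is one of Bayesian persuasion \citep{kg}. The model and the benchmark $\opt$ are from \citep{abmw}, whose guarantees are, to our knowledge, the best published for several buyers. The one-buyer theorem has been examined with randomized mechanisms \citep{km}, with several products \citep{hs}, and with a privately known cost \citep{dltz}. Our one-buyer subroutine (Lemma~\ref{lem:segment}) is a variant of the greedy decomposition of \citep{bbm}. \citet{kz} use such a decomposition with a cost that depends on the value. A different line of work \citep{cy,bhm} designs what the buyers learn about their own values before an optimal auction. Here the buyers know their values.

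Secret sharing \citep{shamir} has appeared in information design before, for instance in \citep{hst}. \citet{krahmer} and \citet{zhu} use secretly randomized disclosure to let a principal control what agents know and still elicit it. In those works it helps the designer of the mechanism, whereas we use it against her. That a low-value type with the same beliefs as higher types obstructs surplus extraction goes back to \citet{neeman}.

Encrypting private messages in a public announcement is an idea of \citet{ls}. \citet{kmy} use atomless types as the keys, and implement every Bayes correlated equilibrium of a fixed finite-action game with a public signal. Our encryption step rests on the same idea. Their theorem does not apply directly, because our seller designs the game after seeing the signal, and the keys perturb the values that she optimizes against.

\section{Preliminaries}\label{sec:prelim}

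\subsection{Revenue-Maximizing Auctions}

A \emph{market} consists of finite type sets $T_i$, a value $v_i(t_i)$ for each type, and a distribution on $T=\prod_iT_i$ under which each type has positive probability. An \emph{auction} specifies, for every $t\in T$, allocations $x_i(t)\ge0$ with $\sum_ix_i(t)\le1$ and payments $\theta_i(t)\in\mathbb{R}$. Write $u_i(t)=v_i(t_i)x_i(t)-\theta_i(t)$. All auctions in this paper are ex-post IC:
\[
u_i(t)\ge v_i(t_i)\,x_i(t_i',t_{-i})-\theta_i(t_i',t_{-i})\qquad\text{for all } i,\ t,\ t_i'.
\]
An auction is ex-post IR if $u_i(t)\ge0$ always, and interim IR if $\E[u_i(t)\mid t_i]\ge0$ for all $t_i$. Buyers report truthfully. Revenue, welfare and consumer surplus are the expectations of $\sum_i\theta_i$, $\sum_iv_ix_i$ and $\sum_iu_i$. We use two standard facts \citep{myerson,elkind}.

\begin{fact}\label{fact:pay}
Fix $i$ and $t_{-i}$. List the types of buyer $i$ in increasing order of value, breaking ties in increasing order of allocation. Let $v^a,x^a,\theta^a$ be the value, allocation and payment of the $a$-th type, and put $x^0=0$. IC implies $x^1\le x^2\le\cdots$. Together with ex-post IR, it implies
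\[
\theta^a\le\sum_{c\le a}v^c(x^c-x^{c-1}).
\]
Conversely, monotone allocations with equality here are IC and ex-post IR.
\end{fact}

\begin{fact}\label{fact:phi}
Let $z\sim\G=\G_1\times\cdots\times\G_n$ have finite support. The ironed virtual value $\varphi_i$ of $\G_i$ is nondecreasing, satisfies $\varphi_i(z_i)\le z_i$, and satisfies
\begin{equation}\label{eq:phicover}
p\Pr[z_i\ge p]\le\E[\varphi_i(z_i)\ind{z_i\ge p}]\qquad\text{for all $p$ in the support of $\G_i$.}
\end{equation}
Moreover, $\R(\G)=\E[\max(0,\max_i\varphi_i(z_i))]$. This revenue is attained by a deterministic ex-post IR auction that charges the winner her least winning value.
\end{fact}

Here $\varphi_i$ is the slope of the least concave majorant of the origin and the points $(\Pr[z_i\ge p],\,p\Pr[z_i\ge p])$, which gives \eqref{eq:phicover}. The bound $\varphi_i(z_i)\le z_i$ holds because a chord from the point of price $p$ to that of a higher price, or to the origin, has slope at most $p$.

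\subsection{Auctions with an Information Intermediary}

A \emph{public scheme} draws a signal from a distribution that depends on $V\sim\D$, and shows it to everyone. The posterior defines a market in which types are values.\footnote{Nothing changes if auctions must be defined for all bids in $[0,1]$. Our upper bounds on revenue apply to the restriction of such an auction to $T$, and the auctions we exhibit extend by rounding bids down.} A \emph{private scheme}, for a finite prior, sends each buyer a message that only she sees. It defines a market in which a type is a value together with a message.

In both cases the scheme is common knowledge, and the seller runs an optimal auction for the resulting market. She may always run Myerson's auction for $\D$ on the reported values, so the expected outcome lies in $\Delta(\D)$. A public lottery over schemes achieves the corresponding average of their outcomes.

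\paragraph{Segmenting a single buyer.}
The following lemma segments a distribution so that a given random variable $\kappa$ becomes the virtual value in every segment.

\begin{lemma}\label{lem:segment}
Let $(V,\kappa)$ be a random pair taking at most $m$ values, with $\kappa\le V$ and
\begin{equation}\label{eq:cover}
\E[(p-\kappa)\ind{V\ge p}]\le0\qquad\text{for all $p$ in the support of $V$.}
\end{equation}
Then one can draw $s\in\mathbb{Z}_m$ jointly with $(V,\kappa)$ so that, conditioned on any realization of $s$:
\begin{enumerate}
\item[(i)] $\kappa$ is a function of $V$, and $\kappa=V$ exactly when $V$ takes its largest value;
\item[(ii)] $\E[(p-\kappa)\ind{V\ge p}\mid s]=0$ for every $p$ in the conditional support of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a measure $\nu$ on pairs, let $\pi_\nu(p)=\sum_{(v,\kappa):\,v\ge p}(p-\kappa)\,\nu(v,\kappa)$. Start with the law $\nu$ of $(V,\kappa)$. We remove one segment at a time, and maintain $\pi_\nu(p)\le0$ at every value $p$ that appears in $\nu$.

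At the largest such value, the invariant forces $\kappa=p$. So there is a least $y$ with $\nu(y,y)>0$. Let $y_1<\dots<y_r=y$ be the values up to $y$ that appear in $\nu$. Put $\kappa^r=y$. For $a<r$, choose $\kappa^a$ with $\nu(y_a,\kappa^a)>0$; then $\kappa^a<y_a$. Let $g$ be the measure with mass $g_a$ on $(y_a,\kappa^a)$, where
\[
g_r=1,\qquad g_a=\frac{y_{a+1}-y_a}{y_a-\kappa^a}\sum_{c>a}g_c\quad(a<r).
\]
Then $\pi_g(y_r)=0$ and $\pi_g(y_a)=\pi_g(y_{a+1})$. Also $\pi_g(p)=0$ for $p>y$. Hence $\pi_g$ vanishes at every value that appears in $\nu$.

Subtract from $\nu$ the largest multiple of $g$ that keeps it nonnegative, and make that multiple a segment. It satisfies (i) and (ii). The invariant is preserved and the support of $\nu$ shrinks, so there are at most $m$ segments.
\end{proof}

\section{A Lower Bound Instance}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. Buyer~1 has values $3,4,6$ with probabilities $\frac14,\frac14,\frac12$. Buyer~2 has values $1,2$ with probability $\frac12$ each. The virtual values are $0,0,6$ and $0,2$. Hence $\R(\D)=7/2$, $\W^*=19/4$ and $\opt=5/4$.

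Fix a public scheme, with revenue $7/2+\rho$. For a posterior, let $a_v$ and $b_v$ be the probabilities of the profiles $(v,1)$ and $(v,2)$. Expectations in this section are over the signal.

The \emph{base auction} offers buyer~1 the price $6$, and if she declines, offers buyer~2 the price $2$. Its average revenue is $7/2$. Let $e\ge0$ be the amount by which the optimal revenue for the posterior exceeds that of the base auction, so that $\E[e]=\rho$. Each of the following changes gives another ex-post IR auction, so its gain is at most $e$.
\begin{center}
\begin{tabular}{ll}
Change & Gain\\ \hline
Offer buyer 2 the price 1 when $V_1=3$ & $d_1=a_3-b_3$\\
Offer buyer 2 the price 1 when $V_1=4$ & $d_2=a_4-b_4$\\
Offer buyer 1 the price 4 when $V_2=1$ & $d_3=4a_4-2a_6$\\
Offer buyer 1 the price 3 when $V_2=1$ & $d_4=3(a_3+a_4-a_6)$\\
Offer buyer 1 the price 4 when $V_2=2$ & $d_5=2(b_4-b_6)$
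\end{tabular}
\end{center}
The first four gains have mean zero, so their positive and negative parts each have mean at most $\rho$. Since $b_3-b_4=-d_1+d_2-d_3/2+d_4/3$, we get $\E[(b_3-b_4)^+]\le3\rho$. The last row gives $\E[(b_4-b_6)^+]\le\rho/2$.

Now take the seller's optimal auction for the posterior. Extend it to all six profiles by rounding bids down, with no sale if a bid is below its support, and use the payments of Fact~\ref{fact:pay}. Let $q$ be the probability that buyer~1 wins at $(3,2)$. Giving this probability to buyer~2 instead preserves monotonicity, and changes the revenue by
\[
-q(3b_3-b_4-b_6)+2qb_3=q(b_4+b_6-b_3).
\]
So $q>0$ implies $b_3\ge b_4+b_6$, which is the same as $b_3\le2(b_3-b_4)+(b_4-b_6)$. Therefore $\E[b_3\ind{q>0}]\le7\rho$.

When $q=0$, welfare at least $b_3$ is lost. Since $\E[b_3]=1/8$, the consumer surplus falls short of $\opt$ by at least $\rho+\max(0,\,1/8-7\rho)\ge1/56$. \qed

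\section{Optimal Consumer Surplus: Private Signals}\label{sec:private}

\subsection{Preliminaries and Intuition}

\begin{example}
In the instance of Section~\ref{sec:lower}, decompose the distribution of buyer~1 as
\[
\langle\tfrac14,\tfrac14,\tfrac12\rangle=\tfrac12\langle\tfrac12,\tfrac14,\tfrac14\rangle+\tfrac14\langle0,\tfrac12,\tfrac12\rangle+\tfrac14\langle0,0,1\rangle .
\]
In each piece, a seller with cost $2$ is indifferent among the prices in the support. When $V_2=2$, tell \emph{buyer~2} which piece $V_1$ came from. The seller can then sell to buyer~1 at the lowest value of the reported piece when $V_2=2$, and at price $3$ when $V_2=1$. This is efficient and earns $\frac12\cdot4+\frac12\cdot3=\R(\D)$. Announcing the piece in public would have revealed $V_2$ as well.
\end{example}

We develop the general construction with enough slack to reuse it in Section~\ref{sec:public}. Let $\G$ be a product distribution on $[0,1]^n$ with at most $\K$ values per buyer. We call $z\sim\G$ the \emph{nominal values}. Let $\varphi_i$ be the ironed virtual values of $\G$, and put $m=2\K$.

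\begin{definition}
A \emph{target} specifies, for each buyer $i$ and each profile $z$, a distribution for $\kappa_i$ on at most two points, such that $\kappa_i\le z_i$ and $\E[\kappa_i\mid z]\ge\varphi_i(z_i)$.
\end{definition}

By \eqref{eq:phicover} and independence, the law of $(z_i,\kappa_i)$ given $z_{-i}$ satisfies \eqref{eq:cover}. So Lemma~\ref{lem:segment} applies to it.

\subsection{The Secret-Sharing Scheme}

\begin{algorithm}[H]
\DontPrintSemicolon
\For{each buyer $i$, independently given $z$}{
Draw $\kappa_i$ from the target.\;
Draw $s_i\in\mathbb{Z}_m$ given $(z_i,\kappa_i)$, using Lemma~\ref{lem:segment} for the law of $(z_i,\kappa_i)$ given $z_{-i}$.\;
Draw shares $(r_{ij})_{j\ne i}\in\mathbb{Z}_m^{n-1}$ uniformly subject to $\sum_{j\ne i}r_{ij}=s_i$.\;
}
\Return the \emph{label} $\ell_j=(r_{ij})_{i\ne j}$ of each buyer $j$.
\caption{\textsc{Share}$(z)$}\label{alg:share}
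\end{algorithm}

\begin{lemma}\label{lem:share}
The segment $s_i$ is a function of $\ell_{-i}$. Conditioned on $(z,\kappa,s)$, the law of $\ell_{-i}$ depends only on $s_i$.
\end{lemma}

\begin{proof}
The labels $\ell_{-i}$ consist of all the shares of $s_i$ and, for each $j\ne i$, all the shares of $s_j$ except $r_{ji}$. Any $n-2$ shares of $s_j$ are uniform and independent, whatever $s_j$ is.
\end{proof}

\begin{definition}
Fix $\delta\ge0$ and an integer $N\ge1$. In a \emph{labeled market}, buyer $i$ has type $t_i=(z_i,k_i,\ell_i)$. The labels come from Algorithm~\ref{alg:share}, and the $k_i$ are uniform on $\{0,\dots,N-1\}$ and independent of everything else. The values may be any numbers in $[0,1]$ such that
\begin{itemize}
\item $z_i\le v_i(z_i,k_i,\ell_i)\le z_i+\delta$, and
\item $v_i(z_i,k_i,\ell_i)<v_i(z_i',k_i',\ell_i')$ whenever $(z_i,k_i)$ lexicographically precedes $(z_i',k_i')$.
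\end{itemize}
\end{definition}

Sending each buyer her label in private gives the case $\delta=0$, $N=1$. In any labeled market, Lemma~\ref{lem:share} has the following consequence.
\begin{equation}\label{eq:row}
\text{The law of $(z_i,k_i,\kappa,s)$ given $t_{-i}$ equals its law given $(z_{-i},s_i)$.}
\end{equation}

Let $S_i=S_i(z_{-i},s_i)$ be the support of $z_i$ given $(z_{-i},s_i)$, or the empty set if that pair has probability zero. A \emph{threshold rule} chooses $p_i=p_i(z_{-i},s_i)\in S_i\cup\{\infty\}$ for each $i$, in such a way that at every type profile at most one buyer has $z_i\ge p_i$. Its \emph{threshold auction} sells to that buyer. She pays the least value among her types with nominal value at least $p_i$. This price depends only on $t_{-i}$, and all her losing types have smaller values. So the auction is IC and ex-post IR.

The next lemma says that the $\kappa_i$ behave as virtual values.

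\begin{lemma}\label{lem:revenue}
In a labeled market:
\begin{enumerate}
\item[(a)] every ex-post IR auction has revenue at most $\delta+\E[\sum_ix_i\kappa_i]$;
\item[(b)] every threshold auction has revenue at least $\E[\sum_i\kappa_i\ind{z_i\ge p_i}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ and condition on $t_{-i}$. By \eqref{eq:row}, the pair $(z_i,\kappa_i)$ is distributed as one segment from Lemma~\ref{lem:segment}. For (b), the payment of $i$ has expectation at least $p_i\Pr[z_i\ge p_i]$ when $p_i$ is finite. By property (ii), this equals $\E[\kappa_i\ind{z_i\ge p_i}]$.

For (a), list the types of $i$ as in Fact~\ref{fact:pay}, and let $U_c$ be the event that her type is the $c$-th or later. Then
\[
x_i=\sum_c(x^c-x^{c-1})\mathbf{1}_{U_c},\qquad \E[\theta_i]\le\sum_c(x^c-x^{c-1})\,v^c\Pr[U_c].
\]
Let $p$ be the nominal value of the $c$-th type, so that $v^c\le p+\delta$. We claim that $\E[(p-\kappa_i)\mathbf{1}_{U_c}]\le0$.

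The event $U_c$ contains all types with $z_i>p$, some types with $z_i=p$, and no others. Since $\kappa_i$ is a function of $z_i$, the expectation is a convex combination of $\E[(p-\kappa_i)\ind{z_i\ge p}]$ and $\E[(p-\kappa_i)\ind{z_i>p}]$. Each of these is either zero or of the form $\E[(p-\kappa_i)\ind{z_i\ge p'}]$ with $p\le p'\in S_i$. The latter is at most $\E[(p'-\kappa_i)\ind{z_i\ge p'}]=0$, which proves the claim.

Hence $\E[\theta_i]\le\E[(\kappa_i+\delta)x_i]$. Average over $t_{-i}$, sum over $i$, and use $\sum_ix_i\le1$.
\end{proof}

\subsection{Ruling Out Side Bets}

Labels make the types correlated, which an interim IR seller could exploit. To prevent this, give each buyer one more type $\bot_i$, called a \emph{guard}, whose value is at most that of all her other types. In the \emph{guarded market}, a profile is drawn from the labeled market, and then each buyer's type is independently replaced by $\bot_i$ with some probability $\beta_i\in(0,1)$. Let $b$ be the probability that there is at least one guard.

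\begin{lemma}\label{lem:guard}
In a guarded market:
\begin{enumerate}
\item[(a)] every threshold auction extends to an ex-post IR auction whose revenue is smaller by at most $b$;
\item[(b)] if an interim IR auction has revenue $R$ and welfare $W$, then the labeled market has an ex-post IR auction whose revenue $R_0$ and welfare $W_0$ satisfy $R\le R_0+b$ and $|W-W_0|\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), cancel the sale if anyone reports a guard. A guard's value is at most any price she could face, so IC holds.

For (b), change the payments to $\theta_i'(t)=\theta_i(t)+u_i(\bot_i,t_{-i})$. This preserves IC and gives guards utility zero at every profile. Every other type can imitate the guard and has at least her value, so the new auction is ex-post IR. Its payments are nonnegative, since otherwise the guard would gain by misreporting. Their sum is at most $1$.

The event $t_i=\bot_i$ is independent of $t_{-i}$. So interim IR gives
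\[
\E[u_i(\bot_i,t_{-i})]=\E[u_i(t)\mid t_i=\bot_i]\ge0,
\]
and the revenue has not decreased. Now restrict the new auction to profiles without guards. This conditions on an event of probability $1-b$, which changes the expectation of a $[0,1]$-valued quantity by at most $b$.
\end{proof}

\subsection{Reaching the Point $O$ and Proof of Theorem~\ref{thm:private}}

Let $\mu(z)=\max(0,\max_j\varphi_j(z_j))$ and $\W^*(\G)=\E[\max_iz_i]$. For $\eta\in[0,1)$, the \emph{efficient target} is
\[
\kappa_i=\eta z_i+(1-\eta)\min(z_i,\mu(z)).
\]
It is a target, because $\varphi_i(z_i)\le\kappa_i\le z_i$. The term $\eta z_i$ gives the seller a strict preference for efficiency.

\begin{lemma}\label{lem:top}
In a labeled market with the efficient target, every ex-post IR auction with revenue $R_0$ and welfare $W_0$ satisfies
\[
R_0\le\eta W_0+(1-\eta)\R(\G)+\delta.
\]
Some threshold auction always sells to a buyer of highest nominal value, and earns at least $\eta\W^*(\G)+(1-\eta)\R(\G)$.
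\end{lemma}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:revenue}(a), since $\kappa_i\le\eta v_i+(1-\eta)\mu$ and $\E[\mu]=\R(\G)$.

Let $h(z)$ be the buyer of highest nominal value, with ties broken by index. Put $p_i=\min\{p\in S_i:h(p,z_{-i})=i\}$, with $\min\emptyset=\infty$. If $z_i\ge p_i$ then $h(z)=i$, so this is a threshold rule. With probability one $z_i\in S_i$ for all $i$, and then buyer $h=h(z)$ wins. Since $z_h\ge\mu(z)$, we have $\kappa_h=\eta z_h+(1-\eta)\mu(z)$. Now apply Lemma~\ref{lem:revenue}(b).
\end{proof}

\begin{proposition}\label{prop:top}
In a guarded market with the efficient target and $\eta>0$, every optimal auction, for either notion of IR, has
\[
R\le\R(\G)+\eta+\delta+2b\qquad\text{and}\qquad W\ge\W^*(\G)-(\delta+3b)/\eta .
\]
\end{proposition}

\begin{proof}
Ex-post IR implies interim IR, so Lemmas~\ref{lem:guard} and~\ref{lem:top} give, in both cases,
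\[
\eta\W^*(\G)+(1-\eta)\R(\G)-b\ \le\ R\ \le\ \eta W+(1-\eta)\R(\G)+\delta+2b .
\]
Both bounds follow, using $W\le1$ for the first.
\end{proof}

The last lemma relates the nominal prior to the true one.

\begin{lemma}\label{lem:round}
Let $\D=(1-c)\D'+c\D''$. Suppose that rounding each coordinate of $V\sim\D'$ down to the support of $\G_i$ gives $z\sim\G$, with $V_i\le z_i+\delta$ for all $i$. Then $\R(\G)\le\R(\D)+c$ and $\W^*(\G)\ge\W^*-\delta-c$.
\end{lemma}

\begin{proof}
Run the auction of Fact~\ref{fact:phi} on rounded bids, with no sale if a bid is below its support. This is IC and ex-post IR, and earns at least $(1-c)\R(\G)$ on $\D$. The welfare bound is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:private}]
For part 1, take $\G=\D$, $\eta=\delta=0$ and $N=1$, and send each buyer her label. By Lemma~\ref{lem:top}, no ex-post IR auction earns more than $\R(\D)$, and an efficient one earns that much. A label consists of $n-1$ elements of $\mathbb{Z}_{2\K}$. The scheme runs the greedy procedure of Lemma~\ref{lem:segment} once per buyer, for the realized $z_{-i}$, so it takes polynomial time.

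For part 2, let $\beta>0$ be smaller than the probability of each buyer's lowest value. Write $\D_i$ as a mixture of its lowest value, with weight $\beta$, and a distribution $\G_i$. Given $V_i$, the intermediary samples which component it came from. In the first case she declares $i$ a guard and draws a stand-in $z_i\sim\G_i$. In the second case she sets $z_i=V_i$. She runs Algorithm~\ref{alg:share} on $z$ with the efficient target. She then sends $\bot_i$ to each guard, and sends each other buyer her label.

The result is a guarded market with $\delta=0$, $N=1$ and $b\le n\beta$. By Proposition~\ref{prop:top} and Lemma~\ref{lem:round} with $c=b$, every optimal auction has consumer surplus at least $\opt-\eta-4b-3b/\eta$. Take $\eta$ small, and then $\beta$ small.
\end{proof}

\section{The Entire Triangle: Public Signals}\label{sec:public}

We first find a target that leads to the vertex $L$. We then show how a public signal can create a guarded market.

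\subsection{Reaching the Point $L$}

Fix $\eta\in(0,1)$ and let $\psi_i(z_i)=\eta z_i+(1-\eta)\varphi_i(z_i)$. This is nondecreasing and at most $z_i$. The \emph{leader} at $z$ is the buyer with the largest $\psi_i(z_i)$, with ties broken by index, provided that this number is positive. Otherwise there is no leader.

The \emph{wasteful target} sets $\kappa_i=\varphi_i(z_i)$ for every buyer except the leader. For the leader $j$ it sets
\[
\kappa_j=\begin{cases}z_j&\text{with probability }\psi_j(z_j)/z_j,\\ -\eta z_j/(1-\eta)&\text{otherwise.}\end{cases}
\]
Write $Y_i=\eta z_i+(1-\eta)\kappa_i$. The leader has $Y_j\in\{z_j,0\}$, with conditional mean $\psi_j(z_j)$. Hence $\E[\kappa_j\mid z]=\varphi_j(z_j)$, and this is a target. Let $M=Y_j$ if there is a leader $j$, and $M=0$ otherwise. Then $0\le M\le1$ and
\begin{equation}\label{eq:M}
\E[M\mid z]=\max(0,\max_i\psi_i(z_i)),\qquad\text{so}\qquad \E[M]\le\R(\G)+\eta .
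\end{equation}

The seller would like to sell to someone else whenever $M=0$. To recognize this event when allocating to buyer $i$, she needs the label of $i$. But labels are interleaved in the order of values, so a monotone allocation can hardly depend on them. This is the purpose of the index $k_i$.

\begin{lemma}\label{lem:bottom}
In a labeled market with the wasteful target, every ex-post IR auction with revenue $R_0$ and welfare $W_0$ satisfies
\[
(1-\eta)R_0+\eta W_0\le\E[M]+\delta+n/N.
\]
Some threshold auction earns at least $\E[M]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:revenue}(a) and $v_i\le z_i+\delta$, the left side is at most $\delta+\sum_i\E[x_iY_i]$. Since $\sum_ix_i\le1$, it suffices to show that $\E[x_iY_i]\le\E[x_iM]+1/N$ for each $i$.

Let $M_i=\E[M\mid z,s_i]$. We claim that $Y_i\le M_i$. If $i$ is the leader, then $M=Y_i$ is a function of $(z,s_i)$ by Lemma~\ref{lem:segment}(i), so $M_i=Y_i$. If not, then $M$ is independent of $s_i$ given $z$. So $M_i=\E[M\mid z]\ge\psi_i(z_i)=Y_i$ by \eqref{eq:M}.

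Let $x_i^-$ and $x_i^+$ be the minimum and maximum of $x_i$ over the labels of $i$, with $(z_i,k_i,t_{-i})$ fixed. For fixed $t_{-i}$, monotonicity implies that $x_i^+$ at one pair $(z_i,k_i)$ is at most $x_i^-$ at the next. So the differences $x_i^+-x_i^-$ sum to at most $1$ over all pairs. Each pair has conditional probability at most $1/N$, and therefore $\E[x_i-x_i^-]\le1/N$.

By \eqref{eq:row} and the independence of $k_i$, we have $\E[M\mid z_i,k_i,t_{-i}]=M_i$. As $x_i^-$ is a function of $(z_i,k_i,t_{-i})$,
\[
\E[x_iY_i]\le\E[x_iM_i]\le\E[x_i^-M_i]+\tfrac1N=\E[x_i^-M]+\tfrac1N\le\E[x_iM]+\tfrac1N .
\]

For the threshold auction, let $p_i=\max S_i$ if $S_i$ is nonempty and $i$ is the leader at $(\max S_i,z_{-i})$. Otherwise let $p_i=\infty$. If $z_i\ge p_i$, then $i$ is the leader at $z$, so this is a threshold rule. By Lemma~\ref{lem:segment}(i), with probability one, buyer $i$ wins exactly when she is the leader and $\kappa_i=z_i$. Thus $\sum_i\kappa_i\ind{z_i\ge p_i}=M$, and Lemma~\ref{lem:revenue}(b) applies.
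\end{proof}

\begin{proposition}\label{prop:bottom}
In a guarded market with the wasteful target, every optimal auction, for either notion of IR, has revenue $R$ and consumer surplus $C$ satisfying
\[
R\le\R(\G)+\eta+\delta+n/N+b\qquad\text{and}\qquad C\le(\delta+n/N+2b)/\eta .
\]
\end{proposition}

\begin{proof}
We have $(1-\eta)R+\eta W=R+\eta C$. Lemmas~\ref{lem:guard} and~\ref{lem:bottom} give $R\ge\E[M]-b$ and $R+\eta C\le\E[M]+\delta+n/N+b$. Both bounds follow, using $C\ge0$ and \eqref{eq:M} for the first.
\end{proof}

\subsection{Broadcasting the Labels}

Given $\varepsilon$, set
\[
\eta=\frac{\varepsilon}{13},\quad \delta=\eta^2,\quad \beta=\frac{\eta^2}{n},\quad N=\Big\lceil\frac{n}{\eta^2}\Big\rceil,\quad \K=\Big\lfloor\frac1\delta\Big\rfloor+1,\quad \Lambda=(2\K)^{n-1},\quad \alpha=\frac{\beta}{2\K N\Lambda}.
\]
Identify the possible labels with $\{0,\dots,\Lambda-1\}$. Assume that no $\D_i$ has an atom of mass greater than $\alpha$.

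Let $B_i$ be the shortest closed interval starting at $0$ with $\D_i(B_i)\ge\beta$. Then $\D_i(B_i)\le\beta+\alpha\le2\beta$. The \emph{cells} of buyer $i$ are the sets $[a\delta,(a+1)\delta)\setminus B_i$ for $0\le a<\K$, and the nominal value of such a cell is $a\delta$. A cell is \emph{heavy} if its probability is at least $\beta/\K$, and \emph{light} otherwise. The light cells have total probability at most $\beta$.

Let $\D_i'$ be $\D_i$ conditioned on the heavy cells, and let $\G_i$ be the law of the nominal value under $\D_i'$. For a heavy cell with nominal value $z_i$, let $Q_{i,z_i}$ be the quantile function of $\D_i$ conditioned on that cell. It maps $(0,1)$ into the cell.

\begin{algorithm}[H]
\DontPrintSemicolon
If some $V_i$ lies in a light cell, reveal $V$ and stop.\;
\For{each buyer $i$}{
If $V_i\in B_i$, declare $i$ a guard, set $y_i=V_i$, and draw $V_i'\sim\D_i'$.\;
Otherwise set $V_i'=V_i$, and draw $y_i$ from $\D_i$ conditioned on $B_i$.\;
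Let $z_i$ be the nominal value of $V_i'$, and let $q_i$ be the quantile of $V_i'$ in its cell (randomized uniformly within an atom).\;
Write $Nq_i=k_i+w_i$, with $k_i$ an integer and $w_i\in[0,1)$.\;
}
Draw $\ell\gets\textsc{Share}(z)$, and set $\sigma_i=(w_i-\ell_i/\Lambda)\bmod1$ for each $i$.\;
\Return the public signal $(y,\sigma)$.
\caption{\textsc{Broadcast}$(V)$}\label{alg:broadcast}
\end{algorithm}

\begin{lemma}\label{lem:broadcast}
For almost every signal $(y,\sigma)$, the posterior is a guarded market with nominal prior $\G$, parameters $\delta$ and $N$, and $b\le3\eta^2$.
\end{lemma}

\begin{proof}
Condition on the event that no value is in a light cell. The values remain independent. Buyer $i$ is a guard with a probability $\beta_i$ that satisfies $0<\beta_i\le2\beta/(1-\beta)\le3\beta$. Hence $b\le3n\beta=3\eta^2$.

Whether or not $i$ is a guard, $y_i$ and $V_i'$ are independent, with laws $\D_i(\cdot\mid B_i)$ and $\D_i'$. The quantile $q_i$ is uniform and independent of $z_i$. So the guard indicators and all the variables $y_i,z_i,k_i,w_i$ are mutually independent, and $k_i$ and $w_i$ are uniform. The labels are drawn from $z$ alone. It follows that $\sigma$ is uniform on $[0,1)^n$, and that $(y,\sigma)$ is independent of the guard indicators and of $(z,k,\ell)$. Given the signal, the types therefore have exactly the law of a guarded market.

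Given the signal, the value of a guard is $y_i$. The value of type $(z_i,k_i,\ell_i)$ is
\[
v_i(z_i,k_i,\ell_i)=Q_{i,z_i}\!\left(\frac{k_i+\big((\sigma_i+\ell_i/\Lambda)\bmod1\big)}{N}\right).
\]
This lies in the cell of $z_i$, so it is in $[z_i,z_i+\delta]$ and exceeds $y_i$. Distinct pairs $(k_i,\ell_i)$ give quantiles at least $1/(N\Lambda)$ apart. Every atom of a heavy cell has conditional mass at most $\alpha\K/\beta<1/(N\Lambda)$. Hence distinct types have distinct values, and the values strictly increase with $(z_i,k_i)$ in lexicographic order. In particular, reporting a value is the same as reporting a type.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}

Some value lies outside the heavy cells with probability at most $3n\beta=3\eta^2$. So Lemma~\ref{lem:round} gives
\[
\R(\G)\le\R(\D)+3\eta^2\qquad\text{and}\qquad \W^*(\G)\ge\W^*-4\eta^2.
\]
Algorithm~\ref{alg:broadcast} stops at its first line with probability at most $n\beta=\eta^2$. In that case the revenue is at most $1$ and the consumer surplus is zero. Otherwise Lemma~\ref{lem:broadcast} applies, with $\delta=\eta^2$, $n/N\le\eta^2$ and $b\le3\eta^2$.

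With the efficient target, Proposition~\ref{prop:top} bounds the overall revenue and welfare by
\[
R\le\R(\D)+\eta+11\eta^2\le\R(\D)+2\eta,\qquad W\ge\W^*-10\eta-5\eta^2\ge\W^*-11\eta .
\]
The consumer surplus is then at least $\opt-13\eta$. With the wasteful target, Proposition~\ref{prop:bottom} gives $R\le\R(\D)+2\eta$ and consumer surplus at most $8\eta$.

Every outcome lies in $\Delta(\D)$. So these two schemes are within $\varepsilon=13\eta$ of $O$ and of $L$ in each coordinate, for either notion of IR and any choice of optimal auctions. Full revelation gives $A$. Any point of $\Delta(\D)$ is a convex combination of $A$, $O$ and $L$, and a public lottery over the three schemes with the same weights is within $\varepsilon$ of it. \qed

\section{Conclusion and Open Questions}

Competition among buyers does not by itself shrink the surplus triangle. What limits a public signal in the known lower bounds is that the buyers' values are too coarse to carry any further information. Once they can carry a short label, or once the label can be sent in private, the auction separates into one segmentation problem per buyer.

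Several questions remain. First, our schemes use the restriction to ex-post IC auctions in an essential way. A seller who needs only Bayesian IC could exploit the correlation among the labels, and we do not know the achievable set against her. Second, the public scheme relies on exact knowledge of the values and on exact truthful bids. It would be useful to know how much survives when these are noisy, and whether the bound on atoms in Theorem~\ref{thm:main} can be made polynomial in $\varepsilon/n$. Finally, our results do not determine the worst-case approximation factor of public signals for priors with large atoms.

\end{document}
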